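# Proof of resistivity saturation in model three-dimensional metals with off-diagonal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the zero-temperature resistivity of half-filled three-dimensional tight-binding metals which hold at every strength $W>0$ of off-diagonal disorder. Two structures are treated. (1) A simple cubic lattice with one $s$-orbital or two $d$-orbitals per atom and random hopping contains an arbitrarily small density $n$ of interstitial atoms per sublattice. The interstitial hopping integrals have random phases and decay as $e^{-r/\lambda}$. The Landauer resistivity is at most $h/(2e^2n\lambda^2)$. (2) A solid of two species, each of density $n$, has real random hopping with profile $e^{-r^2/2\lambda^2}$. It obeys Ohm's law, with resistivity exactly $h/(4e^2n\lambda^2)$. Both results follow from the charge pumped when one atom is dragged through the sample. No expansion in the disorder, the density or the inverse number of orbitals is made.

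The resistivity of many metallic compounds stops growing once the mean free path approaches the atomic spacing [1,2]. Gilman, Allen, Tahir-Kheli and Goddard [3] computed the resistance of cubic samples with up to $9\times9\times8$ atoms and concluded that strong off-diagonal disorder is responsible. Calandra and Gunnarsson estimated the saturation level from the $f$-sum rule [2,4], and Werman and Berg [5] obtained saturation in a large-$N$ electron-phonon model. None of these methods controls quantum interference in arbitrarily long samples with a fixed number of orbitals.

For bipartite hopping, Gade and Wegner [6] and Fabrizio and Castellani [7] showed that the perturbative localization corrections vanish at the band center. Nonperturbative effects can nevertheless produce an insulator [8]. A conductivity independent of the disorder is known for two-dimensional Dirac fermions in a random gauge field [9], and a saturating conductivity has been found numerically in graphene with vacancies [10]. In three dimensions, a recent preprint reports a proof of absolutely continuous spectrum [11], and Gao [12] uses it in a proposed proof of finite positive conductivity. Both require weak diagonal disorder. Here we prove saturation at arbitrarily strong off-diagonal disorder. The essential ingredient is that some atoms have random positions.

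We use the Landauer formula [13] at Fermi energy zero. If the leads give self-energies $-i\Gamma_i$ to two sets of sites, $\mathcal L$ on the left and $\mathcal R$ on the right, the conductance is

$$
G=\frac{2e^2}{h}\mathcal T,\qquad 
\mathcal T=4\sum_{i\in\mathcal L,\;j\in\mathcal R}\Gamma_i\Gamma_j|G^{\rm ret}_{ij}|^2 . \tag{1}
$$

A sample of length $L$ and cross-section $S$ has resistivity $\rho=S/(LG)$.

Lengths are measured in lattice constants, and lattice atoms have half-integer coordinates. The system is a bar $-2d<x<L+2d$ with $S=N_yN_z$, where $L,d$ are integers and $N_y,N_z$ are even. The part $0<x<L$ is the sample, and the rest forms the two contacts. The bar is periodic in the transverse directions, and $r$ is the distance to the nearest image. Each orbital, which we call a site, has energy zero and is of type A or B. Hopping connects only sites of different type, so zero energy corresponds to half filling.

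As in Ref. [3], disorder multiplies hopping integrals by independent factors $1+\xi$, with $\xi$ uniform in $[-W/2,W/2]$. Absorbing the root-mean-square value into the unit of energy, we write the factor as $\chi=(1+\xi)/\sqrt{1+W^2/12}$. With $\mathbb E$ denoting the ensemble average, the only properties we use are

$$
\mathbb E|\chi|^2=1,\qquad \mathbb E\ln|\chi-z|\ge-\kappa\quad\text{for all complex } z. \tag{2}
$$

For the uniform law the minimum over $z$ is at the center of the interval, which gives $\kappa=1+\ln\big(2\sqrt{W^{-2}+1/12}\big)$. This is finite for all $W>0$ and less than 2 for $1\le W\le\infty$.

*Model 1.* The host is a simple cubic lattice whose atoms alternate between A and B, with nearest-neighbor integrals $t_0\chi$. It is either of the lattices of Ref. [3]: one $s$-orbital per atom, or two $E_g$ orbitals with $(dd\sigma),(dd\delta)\neq0$. We add independent Poisson gases of A and B interstitials, each of density $n$, with one orbital per interstitial. Two sites of different type, at least one of them interstitial, have hopping $v\zeta e^{-r/\lambda}$. Here $v>0$ and the $\zeta$ are independent standard complex Gaussians.

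*Model 2.* There is no host, and each atom has one orbital. The A atoms form a simple cubic lattice ($n=1$) or a Poisson gas of density $n$. The B atoms form an independent Poisson gas of the same density. Every A–B pair has hopping $\chi e^{-r^2/2\lambda^2}$.

In both models we call the Poisson B atoms *free*. No site of the sample is attached to a lead. In the contacts, every site that is not free is attached to the nearer lead with $\Gamma=1$. The free atoms are attached gradually. Each carries an independent number $s$, uniform in $[0,1]$. At depth $yd$ inside a contact it is unattached if $y<s$ and is deleted if $y>s+1$. In between it has

$$
\Gamma=e^{u},\qquad u=m\,[\,2(y-s)-1\,]. \tag{3}
$$

We assume $m\ge1$, $d\le L$, and $d,N_y,N_z\ge\ell:=\lceil m^{2/7}\rceil$. Below, $C$ denotes constants depending only on $n,\lambda,v,t_0$ and an upper bound for $\kappa$. They are therefore uniform in $W\ge1$.

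There is such a constant for which the following theorems hold whenever

$$
\Delta:=C\,(L/d)^{1/2}\,m^{-3/14}<1 .
$$

By the *bulk limit* we mean $L\to\infty$ with $d/L$, $m/d$, $\Delta$ and $L^3/S$ all tending to zero. One choice is $m=L^{1/2}$, $d=\lceil L^{9/10}\rceil$ and $N_y=N_z=2L^2$.

**Theorem 1.** *In Model 1, for all $W,n,\lambda,v>0$,*

$$
\mathbb E\,\mathcal T\ \ge\ \frac{n\lambda^2S}{L+3d}\left(\frac{1-\Delta}{1+\lambda m/d}\right)^2 . \tag{4}
$$

*In the bulk limit, with probability tending to one,*

$$
\rho\le\frac{h}{2e^2n\lambda^2}\,\big(1+o(1)\big).
$$

**Theorem 2.** *In Model 2, for all $W,\lambda>0$,*

$$
\frac{2n\lambda^2S\,(1-\Delta)}{L+4d+2\lambda^2m/d}\ \le\ \mathbb E\,\mathcal T\ \le\ \frac{2n\lambda^2S}{L}. \tag{5}
$$

*In the bulk limit $\rho$ converges in probability to $h/(4e^2n\lambda^2)$.*

The proofs rest on a relation between conductance and pumped charge, which we derive first. Give every unattached site a width $\Gamma_i=\eta$, with $0<\eta<e^{-m}$, and put

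$$
M=\Gamma+iH,\qquad g=M^{-1}=iG^{\rm ret},\qquad p_j=\Gamma_jg_{jj},\qquad c_{ij}=\Gamma_i\Gamma_j|g_{ij}|^2 .
$$

Let $\epsilon_i=+1$ on B and $-1$ on A. From $M^\dagger=\epsilon M\epsilon$ and $M+M^\dagger=2\Gamma$ we obtain

$$
g_{ji}=\epsilon_i\epsilon_jg_{ij}^*,\qquad p_j=\sum_ic_{ij},\qquad c_{jj}=p_j^2 .
$$

In particular $c_{ij}=c_{ji}$ and $0\le p_j\le1$. Let $T$ be the A–B block of $H$, and let $X=\Gamma_A^{-1/2}T\,\Gamma_B^{-1/2}$. Then

$$
\Pi:=\Gamma^{1/2}g\,\Gamma^{1/2}=\begin{pmatrix}1&iX\\ iX^\dagger&1\end{pmatrix}^{-1}.
$$

Thus $p$ and $c$ depend only on $X$. Also $\|\Pi\|\le1$, and $1-2\Pi$ is unitary. The Cauchy–Binet formula gives

$$
\det M=\det\Gamma\,\det(1+XX^\dagger)=\sum_{I,J}|\det T_{IJ}|^2\prod_{i\notin I\cup J}\Gamma_i , \tag{6}
$$

where $I$ and $J$ run over sets of A sites and B sites of equal size.

The width $\eta$ can be removed at the end. At $\eta=0$, a null vector $\psi$ of $M$ has $\psi^\dagger\Gamma\psi=0$, so it vanishes on the attached sites and satisfies $H\psi=0$. The space of these vectors and its orthogonal complement are invariant under $M$ for every $\eta$. Hence the column of $g$ belonging to an attached site $j$ has a finite limit, which defines Eq. (1). It follows that $c_{ij}\to0$ for unattached $i$, and

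$$
\mathcal T_\eta:=4\sum_{j\in\mathcal R,\;i\notin\mathcal R}c_{ij}\ \longrightarrow\ \mathcal T .
$$

The sum is at most the number of sites, so the averages converge as well.

Define the charge of the right contact by

$$
Q=\sum_{j\in\mathcal R}\epsilon_jp_j .
$$

It is a continuous version of the scattering index of a chiral wire [14]. Under a small change $\delta\ln\Gamma_i=\epsilon_i\phi_i$, the formula $\delta g=-g\,\delta\Gamma\,g$ gives

$$
\delta(\epsilon_jp_j)=\sum_ic_{ij}(\phi_j-\phi_i),\qquad 
\delta Q=\sum_{j\in\mathcal R,\;i\notin\mathcal R}c_{ij}(\phi_j-\phi_i). \tag{7}
$$

For an attached free atom $b$, let $w_b=p_b$ if $u_b<0$ and $w_b=1-p_b$ if $u_b\ge0$. The first lemma shows that $w_b$ is usually small at both ends of the range (3).

**Lemma 1.** *Uniformly in $\eta$,*

$$
\mathbb E\sum_{b:\,|u_b|\ge m/2}w_b\le C\,SL\,m^{-3/7}.
$$

*Proof.* Divide the sample and each contact into boxes with integer sides between $\ell$ and $2\ell$. In each box, pair as many free atoms having $\Gamma<1$ as possible with distinct non-host A sites, without looking at the factors $\chi$ or $\zeta$. In Model 1, also pair each host orbital with the same orbital on a neighboring atom, using alternate bonds along $z$. These bonds have $t_0\ne0$.

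Let $\mathcal U$ be the set of unpaired sites with $\Gamma<1$. In a box of volume $V_0$, the difference between the two numbers of candidates has variance at most $2nV_0$. In the sample its mean is zero. In a contact the mean favors A sites, which already have $\Gamma=1$. Each box therefore contributes at most $\sqrt{2nV_0}$ on average, and

$$
\mathbb E|\mathcal U|\le C\,SL\,\ell^{-3/2}.
$$

Reset $\Gamma$ to 1 on $\mathcal U$. The block of $\Pi$ outside $\mathcal U$ changes by a matrix of rank at most $|\mathcal U|$ and norm at most 2. The sum in the lemma therefore changes by at most $3|\mathcal U|$.

In the modified system, replace each remaining width $e^{u_b}$ by $e^{\beta u_b}$, and set

$$
\Psi(\beta)=\ln\det M-\beta\sum_b\max(u_b,0).
$$

By Eq. (6), $\Psi$ is the logarithm of a positive sum of exponentials, so it is convex. Since $\partial\ln\det M/\partial\ln\Gamma_b=p_b$,

$$
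\sum_b|u_b|\,w_b=-\Psi'(1)\le\Psi(0)-\Psi(1).
$$

At $\beta=0$ all widths are at most 1. Hadamard's inequality gives $\Psi(0)\le\mathrm{Tr}\,TT^\dagger$, whose average is at most $CSL$.

At $\beta=1$, keep only the term of Eq. (6) in which $I\cup J$ is the set of paired sites. This gives $\Psi(1)\ge\ln|\det T_{IJ}|^2$. The determinant is affine in the random factor of any one pair. Up to sign, its coefficient is the complementary minor times an amplitude of modulus at least $e^{-C\ell^2}$. Condition (2) also holds for $\zeta$, with $\kappa=1$. Applying it to one pair after another gives $\mathbb E\Psi(1)\ge-CSL\,\ell^2$.

The average in the lemma is thus at most $CSL(\ell^{-3/2}+\ell^2/m)$, and $\ell=\lceil m^{2/7}\rceil$ gives the result. ∎

Once everything else is fixed, the free atoms form a Poisson process $\omega$. A point $b$ consists of a position, a number $s$, and the random factors on all bonds of that atom. If $\mu$ is the intensity measure, the Mecke formula [15] states that

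$$
\mathbb E\sum_{b\in\omega}f(b,\omega-b)=\int\mathbb E f(b,\omega)\,d\mu(b). \tag{8}
$$

The same formula holds for ordered pairs of distinct points, with two integrals.

Now displace all free atoms along $x$, keeping their numbers $s$ and their random factors fixed. The rate of change of the charge is

$$
\dot Q=\sum_b\frac{\partial Q}{\partial x_b}.
$$

The derivative includes the variation of the width (3). The second lemma shows that this motion acts, on average, as a pump in the sense of Thouless [16].

**Lemma 2.** *Uniformly in $\eta$,* $\;nS(1-\Delta)\le\mathbb E\,\dot Q\le nS$.

*Proof.* Let $X_b$ be the column of $X$ belonging to $b$. Since $\|\Pi\|\le1$, we have $|\partial Q/\partial x_b|\le2\|\partial X_b/\partial x_b\|$, which is integrable at fixed $\eta$. By Eq. (8),

$$
\mathbb E\,\dot Q=nS\;\mathbb E\int q'(x)\,dx ,
$$

where $q(x)$ is the value of $Q$ after a test atom $b$ has been added at $x$. The integral runs over $-(s+1)d<x<L+(s+1)d$ and omits the two jumps of $q$. The average includes the transverse position, the number $s$ and the random factors of the test atom.

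Equation (7) gives $\partial p_b/\partial\ln\Gamma_b=p_b(1-p_b)$. It also shows that $\partial Q/\partial\ln\Gamma_b$ has modulus at most $p_b(1-p_b)$. This derivative is nonnegative if $b\in\mathcal R$ and nonpositive otherwise. Let $Q_0$ be the charge without the test atom. As $\Gamma_b\to\infty$ we have $p_b\to1$, and $Q$ tends to $Q_0$ if $b\in\mathcal L$ and to $Q_0+1$ if $b\in\mathcal R$.

The total change from $Q_0$ to $Q_0+1$ consists of $\int q'dx$ and four steps:

1. At the left end, $\Gamma_b$ falls from $\infty$ to $e^m$.
2. At $x=-sd$, it falls from $e^{-m}$ to $\eta$.
3. At $x=L+sd$, the atom joins $\mathcal R$ and its width rises from $\eta$ to $e^{-m}$.
4. At the right end, its width rises from $e^m$ to $\infty$.

Each step increases $Q$. Steps 1 and 4 add at most $1-p_b$, evaluated at $u=m$. Steps 2 and 3 add at most $p_b$, evaluated at $u=-m$; for step 3 this includes the new term in $Q$. The upper bound follows, and it remains to average these four quantities.

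Let $\bar p(y,u)$ be the mean of $p_b$ for a test atom of width $e^u$ at depth $yd$ in a given contact. It increases with $u$. The two steps in this contact contribute at most

$$
\int_0^1\bar p(y,-m)\,dy+\int_1^2[1-\bar p(y,m)]\,dy .
$$

Take $0<\theta\le1/4$. By Eq. (8), the mean of $\sum w_b$ over the atoms of this contact with $0<y-s<\theta$ is

$$
nSd\int_0^\theta d\alpha\int_\alpha^{1+\alpha}\bar p\big(y,m(2\alpha-1)\big)\,dy\ \ge\ nSd\,\theta\int_\theta^1\bar p(y,-m)\,dy .
$$

Likewise, the atoms with $1-\theta<y-s<1$ give at least $nSd\,\theta\int_1^{2-\theta}[1-\bar p(y,m)]\,dy$. All these atoms have $|u|\ge m/2$. By Lemma 1, the four steps together contribute at most $4\theta+D/\theta$, where $D=C(L/d)m^{-3/7}$. Taking $\theta=\sqrt D/2$ gives $4\sqrt D$. We define the constant in $\Delta$ by $\Delta=4\sqrt D$, so that $\Delta<1$ ensures $\theta<1/4$. ∎

We now treat the cubic lattices with interstitials. The idea, as in Bogoliubov's inequality, is to bound an unknown response from below by means of a known mixed response.

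*Proof of Eq. (4).* Put $\Phi=\ln\det(1+XX^\dagger)$. On matrices of the same shape as $X$, define the scalar product

$$
(U,V)=\mathrm{Tr}\big[U^\dagger(1+XX^\dagger)^{-1}V(1+X^\dagger X)^{-1}\big].
$$

If $X$ depends holomorphically on $z$ and $z'$, direct differentiation gives

$$
\partial_{\bar z}\partial_{z'}\Phi=(\partial_zX,\partial_{z'}X). \tag{9}
$$

Let $V_b=\partial X/\partial x_b$, which has a single nonzero column, and let $V=\sum_bV_b$. Let $1_{\mathcal R}$ be the projector on $\mathcal R$, and consider

$$
X(z,z')=e^{z1_{\mathcal R}/2}\,(X+z'V)\,e^{-z1_{\mathcal R}/2},\qquad U=\partial_zX(0,0).
$$

Real $z$ is the change $\Gamma_j\to\Gamma_je^{\epsilon_jz}$ on $\mathcal R$. By Eq. (6), $\partial\Phi/\partial\,\mathrm{Re}\,z$ differs from $Q$ by a constant. Imaginary $z$ is a unitary transformation and leaves $\Phi$ unchanged, so $\partial\Phi/\partial\,\mathrm{Re}\,z=2\partial_{\bar z}\Phi$. Equations (7) and (9) now give

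$$
\mathcal T_\eta=16\,(U,U),\qquad \dot Q=4\,\mathrm{Re}\,(U,V).
$$

By the Cauchy–Schwarz inequality,

$$
(\mathbb E\,\dot Q)^2\le\mathbb E\,\mathcal T_\eta\;\mathbb E\,(V,V). \tag{10}
$$

We must show that $\mathbb E(V,V)$ grows no faster than the volume.

Consider first the terms $(V_b,V_{b'})$ with $b\ne b'$. Let $X_\omega$ be $X$ without these two columns, and define

$$
Y=(1+X_\omega X_\omega^\dagger)^{-1},\qquad \psi_b=Y^{1/2}X_b,\qquad P_b=\frac{\psi_b\psi_b^\dagger}{1+\|\psi_b\|^2}.
$$

Evaluating a $2\times2$ determinant gives

$$
\Phi=-\ln\det Y+\ln(1+\|\psi_b\|^2)+\ln(1+\|\psi_{b'}\|^2)+\ln(1-\mathrm{Tr}\,P_bP_{b'}).
$$

Only the last term involves both atoms, and it equals $-\sum_{k\ge1}k^{-1}\mathrm{Tr}\,P_b^{\otimes k}P_{b'}^{\otimes k}$. Apply Eq. (9) to $X+zV_b+z'V_{b'}$, and write $D_k(b)=\partial_zP_b^{\otimes k}$ at $z=0$. Since $P_b$ is Hermitian,

$$
(V_b,V_{b'})=-\sum_{k\ge1}\frac1k\,\mathrm{Tr}\,D_k(b)^\dagger D_k(b').
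$$

In the two-point Mecke formula, $b$ and $b'$ are integrated independently in the same background $\omega$. Therefore

$$
\mathbb E\sum_{b\ne b'}(V_b,V_{b'})=-\,\mathbb E\sum_{k\ge1}\frac1k\Big\|\int D_k(b)\,d\mu(b)\Big\|_2^2\ \le0, \tag{11}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. To justify exchanging the sum and the integrals, note that $\|D_k(b)\|_2\le k\|P_b\|^{k-1}\|V_b\|$. The series is then dominated by $\|V_b\|\,\|V_{b'}\|(1+\|X_b\|^2)(1+\|X_{b'}\|^2)$, which is integrable at fixed $\eta$.

Consider next a term $(V_b,V_b)$, with $Y$ now defined by removing only the column $b$. The nonzero column of $V_b$ is $\Lambda X_b$, where $\Lambda$ is real, diagonal and independent of the factors $\zeta$. The exponential profile and Eq. (3) give

$$
\|\Lambda\|\le1/\lambda+m/d .
$$

Average over the Gaussian factors of this column only, and put

$$
F(z)=\mathbb E_\zeta\ln\big(1+X_b^\dagger e^{\bar z\Lambda}\,Y e^{z\Lambda}X_b\big).
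$$

The phases of the $\zeta$ are independent and uniform, so $F$ depends only on $\mathrm{Re}\,z$. By Eq. (9), $\mathbb E_\zeta(V_b,V_b)=F''(0)/4$, with primes denoting derivatives along real $z$.

For real $z$ the quadratic form in $F$ is $\zeta^\dagger K\zeta$, where $K=e^{z\Lambda}K_0e^{z\Lambda}$ and $K_0\ge0$. Using $\ln(1+x)=\int_0^\infty e^{-\tau}(1-e^{-\tau x})\,d\tau/\tau$ and doing the Gaussian integral, we find

$$
F=\int_0^\infty e^{-\tau}\big(1-e^{-f}\big)\frac{d\tau}{\tau},\qquad f=\ln\det(1+\tau K).
$$

With $\Omega=\tau K(1+\tau K)^{-1}$, we have $f'=2\,\mathrm{Tr}\,\Lambda\Omega$ and

$$
f''=4\,\mathrm{Tr}\,\Lambda\Omega\Lambda(1-\Omega)\le4\|\Lambda\|^2\,\mathrm{Tr}\,\Omega=4\|\Lambda\|^2\,\tau\,\partial_\tau f .
$$

Consequently

$$
F''=\int_0^\infty e^{-\tau-f}\,(f''-f'^2)\,\frac{d\tau}\tau\le4\|\Lambda\|^2\int_0^\infty e^{-f}\,\partial_\tau f\,d\tau\le4\|\Lambda\|^2 .
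$$

The mean number of free atoms is $nS(L+3d)$. Together with Eq. (11), this gives

$$
\mathbb E(V,V)\le nS(L+3d)\,(1/\lambda+m/d)^2 .
$$

Inserting this bound and Lemma 2 into Eq. (10), and letting $\eta\to0$, proves Eq. (4). ∎

Next we turn to the solid with Gaussian hopping. Here a displacement of the B atoms is equivalent to a change of the widths, so no random phases are needed. This is an analogue of the statistical tilt symmetry of elastic systems in random media [17].

*Proof of Eq. (5).* Displace every B atom by $\delta$ along $x$. To first order, $T_{ib}$ is multiplied by $e^{\delta(x_i-x_b)/\lambda^2}$, and the widths (3) change. The effect on $X$ is the same as that of $\Gamma_i\to\Gamma_ie^{\delta\epsilon_i\phi_i}$ at fixed $T$, with

$$
\phi_i=\frac{2x_i}{\lambda^2}+u_i' .
$$

Here $u_i'=2m/d$ for free atoms in $\mathcal R$, $u_i'=-2m/d$ for free atoms in $\mathcal L$, and $u_i'=0$ otherwise. By Eq. (7),

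$$
\dot Q=\sum_{j\in\mathcal R,\;i\notin\mathcal R}c_{ij}(\phi_j-\phi_i).
$$

The terms with unattached $i$ vanish as $\eta\to0$. For $i\in\mathcal L$ and $j\in\mathcal R$,

$$
\frac{2L}{\lambda^2}\le\phi_j-\phi_i\le\frac{2}{\lambda^2}\Big(L+4d+\frac{2\lambda^2m}{d}\Big).
$$

The corresponding $c_{ij}$ are nonnegative, and their sum tends to $\mathcal T/4$. Lemma 2 now gives both sides of Eq. (5). ∎

*Proof of the bulk statements.* The transmission matrix is a block of the unitary matrix $1-2\Pi$, so its singular values lie in $[0,1]$. By interlacing, a change of rank one alters the sum of their squares by at most 1. The same is true of an added row or column.

Changing one hopping integral is a perturbation of rank two. Adding one site changes the old block of $g$ by rank one, through the Schur complement, and adds at most one row or column to the transmission matrix. Either operation therefore changes $\mathcal T$ by at most 2, and this bound survives the limit $\eta\to0$.

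The Poincaré inequality for a Poisson process [15] states that

$$
\mathrm{Var}f\le\int\mathbb E\,[f(\omega+b)-f(\omega)]^2\,d\mu(b).
$$

By the Efron–Stein inequality [18], a function of $N$ independent variables which changes by at most 2 when one of them is changed has variance at most $2N$. Decompose the variance of $\mathcal T$ by averaging successively over the free atoms, the Poisson A atoms and the host bonds. The two inequalities give

$$
\mathrm{Var}\,\mathcal T\le C\,SL .
$$

By Eqs. (4) and (5), $\mathrm{Var}\,\mathcal T/(\mathbb E\mathcal T)^2=O(L^3/S)$ in the bulk limit. Chebyshev's inequality completes both theorems. ∎

We conclude that saturation by off-diagonal disorder persists in arbitrarily long coherent samples, and that one orbital per atom suffices. With any nonzero density of the interstitials described above, neither lattice of Ref. [3] becomes an insulator, and a single bound on the resistivity holds for all $W$. In Model 2 the saturation level is known exactly. For a cubic A lattice of spacing $a$ it is $(ha/4e^2)(a/\lambda)^2$, or about $190\ \mu\Omega\,$cm for $\lambda=a=3$ Å. It is of Ioffe–Regel size when $\lambda\approx a$, and arbitrarily larger when $\lambda\ll a$.

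Both theorems require exact half filling, the absence of diagonal disorder, and the graded contacts (3). In Theorem 1 the host enters the bound (4) only through Lemma 1, so the guaranteed conductivity is due to the interstitials, and the proof uses the random phases of their bonds. The bound on $\rho$ diverges as $n\to0$. Saturation in the lattice without interstitials is not proved here.

---

[1] Z. Fisk and G. W. Webb, Phys. Rev. Lett. **36**, 1084 (1976).

[2] O. Gunnarsson, M. Calandra and J. E. Han, Rev. Mod. Phys. **75**, 1085 (2003).

[3] Y. Gilman, P. B. Allen, J. Tahir-Kheli and W. A. Goddard III, arXiv:cond-mat/0407790.

[4] M. Calandra and O. Gunnarsson, Phys. Rev. B **66**, 205105 (2002).

[5] Y. Werman and E. Berg, Phys. Rev. B **93**, 075109 (2016).

[6] R. Gade and F. Wegner, Nucl. Phys. B **360**, 213 (1991).

[7] M. Fabrizio and C. Castellani, Nucl. Phys. B **583**, 542 (2000).

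[8] E. J. König, P. M. Ostrovsky, I. V. Protopopov and A. D. Mirlin, Phys. Rev. B **85**, 195130 (2012).

[9] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B **50**, 7526 (1994); P. M. Ostrovsky, I. V. Gornyi and A. D. Mirlin, Phys. Rev. B **74**, 235443 (2006).

[10] P. M. Ostrovsky, M. Titov, S. Bera, I. V. Gornyi and A. D. Mirlin, Phys. Rev. Lett. **105**, 266803 (2010); A. Ferreira and E. R. Mucciolo, Phys. Rev. Lett. **115**, 106601 (2015).

[11] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.

[12] Y. Gao, *Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model*, arXiv:2612.44282.

[13] Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).

[14] I. C. Fulga, F. Hassler, A. R. Akhmerov and C. W. J. Beenakker, Phys. Rev. B **83**, 155429 (2011).

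[15] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chs. 4 and 18.

[16] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[17] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[18] B. Efron and C. Stein, Ann. Stat. **9**, 586 (1981); J. M. Steele, Ann. Stat. **14**, 753 (1986).
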